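# Group divisible designs of block size four and type $g^um^1$ for every even $g$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *4-GDD of type $g^um^1$* is a partition into copies of $K_4$ of the edges of the complete multipartite graph with $u$ parts of size $g$ and one of size $m$. Call $(g,u,m)$ *admissible* if it satisfies the usual necessary conditions:
$$u\ge4,\quad 0<m\le g(u-1)/2,\quad gu\equiv g(u-1)+m\equiv0\pmod 3,\quad 12\mid g^2u(u-1)+2gum.$$
For $g\equiv2,4\pmod6$ the divisibility conditions reduce to $3\mid u$ and $m\equiv g\pmod3$.

The best previous result for $g\equiv 2,4 \pmod 6$ is due to Forbes [8]. He proved that every admissible type other than the nonexistent $2^65^1$ exists when

- $g=2^tq$, with $t\ge0$ and $q\in\{1,5,7,11,13,17,19,23,25,29,31\}$, or
- $g=2^tq^s$, with $s,t\ge1$ and $q\in\{19,23,25,29,31\}$,

apart from eleven possible exceptions with $u=9$ and $g\in\{56,80,112\}$. His proof lists 228 directly constructed designs, treats 44 values of $g$ one at a time, and ends with three inductions. I know of no later proof. The recent account [1] still relies on these constructions.

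We give a much shorter proof of a stronger statement.

**Theorem.** *If $g$ is even and $(g,u,m)\ne(2,6,5)$ is admissible, then a 4-GDD of type $g^um^1$ exists.*

The case $t=0$ of Forbes's theorem is the earlier result (K1) below, here as in [8]. So his theorem follows in full, without the eleven possible exceptions.

The main case is $g=2q$ with $q$ prime. We build one design from $(q-1)/2$ copies of a fixed small configuration. Each copy can be rearranged, independently of the others, so as to increase $m$. One configuration therefore handles a whole interval of $m$ for every $q$. A single induction on $g$ does the rest.

No lemma of [8] is assumed. Two of its 228 designs, $34^67^1$ and $22^{15}4^1$, are retained, and they are written out in Section 6.

### Notation and quoted results

The graph $\Gamma[n]$ has vertex set $V(\Gamma)\times\{1,\dots,n\}$, with $(v,i)\sim(w,j)$ when $v\sim w$. It is the edge-disjoint union of $\Gamma\times K_n$ (the edges with $i\ne j$) and $n$ copies of $\Gamma$, called *rows*.

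A *block* is a clique of size 3 (a *triple*) or 4 (a *quad*). A *decomposition* partitions the edges into blocks. A *class* is a set of triples partitioning the vertices. An *$r$-decomposition* is a decomposition whose triples split into $r$ classes. Adjoining one new point to each class shows that **a 4-GDD of type $g^um^1$ is the same thing as an $m$-decomposition of $K_u[g]$.**

We use the following results. All predate [8], and (K1)–(K3) are also inputs to [8].

**(K1)** A 4-GDD of type $g^u$, $u\ge4$, exists if $3\mid g(u-1)$ and $12\mid g^2u(u-1)$, except for $2^4$ and $6^4$ [4]. An admissible type $g^um^1\ne2^65^1$ exists in each of the following cases [7, Theorem 1.2]:

- $6\mid g$, or $g\in\{2,4,8,10,16\}$, or $g\le35$ is odd;
- $g$ is even, $u\ge12$, and either $m\ge g$ or $u\notin\{12,15,18,21,27\}$.

**(K2)** The admissible types with $g$ even and $m\le2$ exist [9, 10]. So do $22^64^1$, $34^64^1$ and $26^65^1$ [13, Lemmas 4.10, 4.12, 4.13].

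**(K3)** $K_u[h]\times K_n$ decomposes into quads if $u,n\ge4$ and $3\mid h(u-1)(n-1)$, unless $h=1$ and $\{u,n\}=\{4,6\}$ [6, 11].

**(K4)** Self-orthogonal Latin squares exist for all orders other than 2, 3, 6 [3]. There is an incomplete one of order 18 with a hole of order 3 [12]. We take these squares to be idempotent.

By (K4), $K_n\times K_3$ has an $(n-1)$-decomposition for $n\ge4$, $n\ne6$: delete one class from a resolvable transversal design with three groups of size $n$.

## 2. Labelled blocks

Let $q$ be a prime power. A *labelled block* is a block $B$ with a map $\phi:B\to\mathbb F_q$. It gives the directed edge $vw$ the *difference* $\phi(w)-\phi(v)$.

**Lemma 1.** *Suppose a family of labelled blocks of $\Gamma$ gives every edge every difference exactly once. If its triples, ignoring labels, split into $r$ classes, then $\Gamma[q]$ has an $r$-decomposition.*

*Proof.* Replace $(B,\phi)$ by the blocks $\{(v,\phi(v)+z):v\in B\}$, $z\in\mathbb F_q$. These partition $B\times\mathbb F_q$, so classes lift to classes. ∎

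The next lemma is a form of two standard transversal design constructions.

**Lemma 2.**

*(a) If $\Gamma$ is $q$-colourable and has $q$ decompositions whose triples, taken together, split into $r$ classes, then $\Gamma[q]$ has an $r$-decomposition.*

*(b) If $q\ge4$ and $\Gamma$ has a $d$-decomposition and an $e$-decomposition, then $\Gamma[q]$ has an $(e+(q-1)d)$-decomposition.*

*Proof.* Apply Lemma 1. For (a), take a proper colouring $f:V(\Gamma)\to\mathbb F_q$ and label the decompositions by the maps $\lambda f$, $\lambda\in\mathbb F_q$. For (b), label each block of the $d$-decomposition injectively, take all nonzero multiples of these labellings, and add the $e$-decomposition with all labels 0. ∎

Until the end of Section 4, $q\ge7$ is prime, $\chi$ is its quadratic character, and $k=(q-1)/2$.

Call a family of labelled blocks of $K_u[2]$ *balanced* if every edge lies in exactly two blocks and the product of its two differences is a nonsquare. Multiplying the labels by the nonzero squares gives $k$ *copies* of the family. Together they give every edge every nonzero difference once. Add an $e$-decomposition with all labels 0, called the *zero layer*. If the triples of the family form one class, Lemma 1 gives type
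$$(2q)^u(k+e)^1. \tag{1}$$
This is the cyclotomic lifting of Wilson [14] and Buratti [5]. Note that $k+2$ is the least admissible $m\ge g/4$ when $g=2q$.

A *signing* of a block assigns signs to its ordered pairs, with $\sigma(w,v)=\chi(-1)\sigma(v,w)$. It is a tournament if $q\equiv3\pmod4$, and a graph otherwise. A labelling *realises* $\sigma$ if $\chi(\phi(w)-\phi(v))=\sigma(v,w)$ throughout. Part (a) below is a well-known property of Paley graphs and tournaments; compare [2].

**Lemma 3.**

*(a) Let $q\ge19$. For distinct $z_1,z_2,z_3$ and any signs $\varepsilon_i$, some $z$ has $\chi(z-z_i)=\varepsilon_i$ for all $i$.*

*(b) Every signing of a block can be realised, except possibly a transitive signing of a quad when $q=7$, and a constant signing of a quad when $q\in\{13,17\}$.*

*Proof.* (a) Expand $\sum_z\prod_i(1+\varepsilon_i\chi(z-z_i))$ and apply Hasse's bound $2\sqrt q$ to the cubic term. The number $n$ of solutions satisfies
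$$8n\ge q-2\sqrt q-s-4b,$$
where $s=\sum_{i<j}\varepsilon_i\varepsilon_j\in\{3,-1\}$ and $b$ counts the $z_i$ at which the product is nonzero. As $s+4b\le15$, this settles $q\ge29$. If $q\equiv3\pmod4$, two points with equal signs cannot both count towards $b$. Hence $s+4b\le7$, which settles 19 and 23.

(b) For $q\ge19$, choose the labels one at a time by (a). For smaller $q$, the sets below realise all the required signings of a quad, up to isomorphism and negation. Negation is multiplication by a nonsquare.

| $q$ | label sets |
|---|---|
| 7 | {0,1,2,3}, {0,1,2,4} |
| 11 | {0,1,2,3}, {0,3,4,5}, {0,1,4,5} |
| 13 | {0,2,7,8}, {0,1,2,7}, {0,1,6,7}, {0,1,4,6}, {0,1,2,6} |
| 17 | {0,1,6,11}, {0,1,3,6}, {0,1,6,7}, {0,1,2,7}, {0,1,3,7} |

Every signing of a triple extends to one of these. ∎

## 3. The case $g=2q$, $u=6$

**Proposition 4.** *Type $(2q)^6m^1$ exists for every admissible $m\ge k+2$.*

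*Proof.* Give $K_6[2]$ the vertices $A_i,B_i,C_i,D_i$ ($i\in\mathbb Z_3$), with parts $\{A_i,C_i\}$ and $\{B_i,D_i\}$. A *shift* adds a constant to all subscripts. Write $\bar A=A_0A_1A_2$, and similarly for the other letters. We repeatedly use this observation:

> (∗) The three shifts of a triple with three different letters form a class together with $\bar X$, where $X$ is the fourth letter.

**Step 1: a balanced family.** Consider the following labelled quads and edges.

| | vertices | labels | edge | its difference |
|---|---|---|---|---|
| $U_1$ | $A_0B_1D_2A_2$ | $0,a_1,a_2,a_3$ | $A_0A_2$ | $a_1+b_2$ |
| $U_2$ | $B_1C_0A_2B_0$ | $0,b_1,b_2,b_3$ | $B_1B_2$ | $b_1+c_2$ |
| $U_3$ | $C_0D_1B_2C_2$ | $0,c_1,c_2,c_3$ | $C_0C_2$ | $c_1+d_2$ |
| $U_4$ | $D_1A_0C_2D_0$ | $0,d_1,d_2,d_3$ | $D_1D_2$ | $d_1+a_2$ |
| $H_1$ | $A_0B_0C_1D_1$ | $0,y,1,x$ | | |
| $H_2$ | $A_0B_0C_2D_2$ | $0,y+1,1-x,1$ | | |

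Choose nonzero squares $\theta_0,\theta_1,\theta_2$ with sum 0. They exist because the conic $X^2+Y^2+Z^2=0$ has $q+1>6$ points.

Take all shifts of $H_1$ and $H_2$. Shift each $U_j$ and each listed edge by every $i\in\mathbb Z_3$, multiplying its labels by $\theta_i$. Since $\sum\theta_i=0$, the three shifts of a listed edge form a labelled triple. So we have 18 quads and one class $\{\bar A,\bar B,\bar C,\bar D\}$.

Up to square factors, the edge $X_iY_{i+j}$ receives these two differences:

| $XY$ | $j=0$ | $j=1$ | $j=2$ |
|---|---|---|---|
| $AB$ | $y,\ y+1$ | $a_1,\ b_3-b_2$ | $a_1-a_3,\ -b_2$ |
| $CD$ | $x-1,\ x$ | $c_1,\ d_3-d_2$ | $c_1-c_3,\ -d_2$ |
| $AD$ | $a_2-a_3,\ d_3-d_1$ | $-d_1,\ x$ | $a_2,\ 1$ |
| $CB$ | $c_2-c_3,\ b_3-b_1$ | $-b_1,\ x+y$ | $c_2,\ y-1$ |
| $AC$ | | $b_1-b_2,\ 1$ | $d_2-d_1,\ 1-x$ |
| $BD$ | | $a_2-a_1,\ x-y$ | $c_1-c_2,\ -y$ |
| $AA$ | | | $a_3,\ a_1+b_2$ |
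| $CC$ | | | $c_3,\ c_1+d_2$ |
| $BB$ | | $-b_3,\ b_1+c_2$ | |
| $DD$ | | $-d_3,\ d_1+a_2$ | |

We need the product in each cell to be a nonsquare.

Let $q\ge19$. There are $k$ elements $z$ with $z(z+1)$ a nonsquare. So we can choose $x$, and then $y\notin\{1,\pm x\}$, to satisfy the two cells involving only $x$ or $y$. Now choose
$$a_2,\ c_2,\ b_1,\ d_1,\ a_1,\ c_1,\ b_2,\ d_2,\ a_3,\ c_3,\ b_3,\ d_3$$
in this order. Each choice $z$ determines at most three new entries, each of the form $\pm(z-z_i)$. They must be nonzero, and an entry whose partner is already known has a prescribed character. For each of the first eight choices, only one character is prescribed. For each of the last four, the three $z_i$ are distinct. So Lemma 3(a) applies at every step.

For the four smaller primes, use these values.

| $q$ | $x,y$ | $a_1,a_2,a_3$ | $c_1,c_2,c_3$ | $b_1,b_2,b_3$ (and $d_i=b_i$) |
|---|---|---|---|---|
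| 7 | 3, 2 | 1, 6, 2 | 1, 6, 2 | 3, 5, 1 |
| 11 | 2, 5 | 1, 10, 8 | 4, 10, 3 | 2, 3, 5 |
| 13 | 11, 10 | 8, 2, 10 | 8, 2, 10 | 1, 3, 2 |
| 17 | 3, 2 | 6, 3, 9 | 6, 3, 9 | 1, 4, 3 |

As zero layer take the 2-decomposition $\mathcal Z$ consisting of $\bar B$, $\bar D$ and the shifts of
$$A_0C_1D_2,\quad A_0B_1C_2,\quad A_1A_2B_1D_2,\quad C_1C_2B_2D_1.$$
By (1) we obtain $m=k+2$. The next two steps rearrange blocks while preserving the differences on every edge.

**Step 2: adding six classes in any one copy.** Delete the first vertex of each $U_j$. The four remaining triples each omit a different letter. The freed edges from the first vertex to the second and third, together with the four listed edges, form the labelled triples
$$A_0B_1A_2\ (0,a_1,a_1+b_2),\qquad B_1C_0B_2\ (0,b_1,b_1+c_2),$$
$$C_0D_1C_2\ (0,c_1,c_1+d_2),\qquad D_1A_0D_2\ (0,d_1,d_1+a_2).$$
Do this in all three shifts. The freed edges from first to fourth vertices then form $\bar A,\bar B,\bar C,\bar D$ with new labels, again because $\sum\theta_i=0$.

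Now (∗) gives four classes. The displayed triples partition the vertices once the second and fourth are shifted by 1, so their shifts give three more. The copy now has seven classes instead of one.

**Step 3: adding three classes once.** Take $H_1$ and $H_2$ from the copy with multiplier 1, and $A_0C_1D_2\ (0,0,0)$ from the zero layer. In all three shifts, replace them by
$$B_0C_1D_1\ (y,1,x),\qquad A_0C_1D_1\ (0,0,x),\qquad A_0B_0D_2\ (0,y,0),$$
$$A_0B_0C_2\ (0,y+1,1-x),\qquad A_0C_1D_2\ (0,1,1).$$
The last triple takes the place of the removed one in its class. By (∗), the other four and this copy's $\bar A,\bar B,\bar C,\bar D$ give four classes instead of one.

Apply Step 2 in any number of the other $k-1$ copies, with or without Step 3. This gives every admissible $m$ from $k+2$ to $7k-1$, and $7k-1\ge2q+3$.

**Step 4: large $m$.** Each line below, with its shifts, decomposes $K_6[2]$ into triples.

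| | I | II | III | IV | other |
|---|---|---|---|---|---|
| $\mathcal S_1$ | $B_0C_0C_1$, $C_2D_0D_1$ | $A_0B_2C_1$, $A_2B_0D_2$ | $A_0B_0D_1$ | | $A_0C_2D_2$, $\bar A$, $\bar B$ |
| $\mathcal S_2$ | $A_0A_1D_2$, $A_2B_1B_2$ | $A_1C_2D_1$, $B_1C_0D_0$ | | $A_0B_1C_2$ | $B_0C_0D_1$, $\bar C$, $\bar D$ |
| $\mathcal S_3$ | | | $A_1B_2D_0$, $A_2C_0D_2$, $B_1C_1C_2$ | $A_2B_2C_1$, $A_1B_0D_2$, $C_0D_0D_1$ | $\bar A$, $\bar B$ |

Each of the columns I–IV is a class. The triples of $\mathcal S_1,\mathcal S_2$ split into 10 classes: use the shifts of I and II, and (∗) for the rest. Those of $\mathcal S_1,\mathcal S_2,\mathcal S_3$ split into 15 classes: use the shifts of I, III and IV, and (∗) for the rest.

Every $s$ with $2\le s\le q$ is a sum of 2s and 3s. Apply Lemma 2(a) to the corresponding $s$ decompositions and $q-s$ copies of $\mathcal Z$. This gives $m=2q+3s$, up to the maximum $5q$. ∎

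## 4. The case $g=2q$, $u\in\{9,12,15,18\}$

**Lemma 5.** *For these $u$, there are a 9-colourable spanning subgraph $\Gamma$ of $K_u[2]$ and a family $\mathcal R$ of blocks of $K_u[2]$ such that:*

1. *$\mathcal R$ covers the edges of $\Gamma$ once and all other edges twice;*
2. *every quad of $\mathcal R$ has at least two edges outside $\Gamma$;*
3. *the triples of $\mathcal R$ form $r\in\{0,1\}$ classes, and $\Gamma$ has both a $(1-r)$-decomposition and a $(1-r+\delta)$-decomposition, with $\delta\in\{3,6\}$.*

*Proof.* **$u=12,15$.** Let the parts be $\{a_i,b_i\}$ and let $\circ$ be a self-orthogonal Latin square of order $u$. The quads $\{a_i,a_j,b_{i\circ j},b_{j\circ i}\}$, $i<j$, cover the $aa$- and $bb$-edges once and the $ab$-edges twice. To form $\mathcal R$, add partitions of the $a_i$ and of the $b_i$ into triples. Then $\Gamma$ is two disjoint copies of $K_{u/3}[3]$. Decompose it using types $3^4$ and $3^43^1$, or $3^5$ and $3^56^1$.

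**$u=9$.** Let the parts be $\{a_x,b_x\}$, $x\in\mathbb Z_3^2$. For a basis $d,e$ and a vector $z$, let $\Gamma(d,e,z)$ be the graph with this 1-decomposition:

- the translates of $\{a_0,b_z,b_{z+e},a_{-d}\}$;
- the $a$-lines of direction $d+e$ and the $b$-lines of direction $d-e$.

The same graph has this 4-decomposition:

- the translates of $\{a_0,a_{-d-e},b_z\}$ and $\{a_d,b_{z-d},b_{z+d+e}\}$;
- the $a$-lines of direction $d$ and the $b$-lines of direction $e$.

Here the translates of the two triples by each coset of $\langle e\rangle$ form a class. The graph is 6-colourable: colour the $a_x$ by cosets of $\langle e\rangle$ and the $b_x$ by cosets of $\langle d\rangle$.

Take $\Gamma=\Gamma(10,01,10)$, whose base quad is $a_{00}b_{10}b_{11}a_{20}$. Let $\mathcal R$ consist of the translates of
$$a_{20}a_{22}a_{01}b_{00},\quad b_{00}a_{11}a_{01}a_{02},\quad a_{00}b_{01}b_{21}b_{12},\quad a_{00}b_{12}b_{20}b_{22}.$$
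Listing differences verifies properties 1 and 2.

**$u=18$.** Use the group $\{o,a,b,c\}\times\mathbb Z_3^2$, where the first factor is the Klein group with identity $o$. The parts are the cosets of $\{o_{00},c_{00}\}$. Let $\mathcal R$ consist of the distinct translates of
$$o_{00}o_{01}a_{11}c_{21},\quad o_{00}c_{10}o_{11}b_{12},\quad o_{00}a_{10}o_{21}c_{02},$$
$$o_{00}b_{00}o_{01}o_{11},\quad o_{00}a_{00}o_{12}a_{12},\quad o_{00}o_{10}o_{20}.$$
Let $\Gamma$ be the union of the translates of $o_{00}b_{10}a_{01}c_{22}$. It is properly coloured by the subscripts, and listing differences verifies properties 1 and 2.

The translates of $b_{10}a_{01}c_{22}$ and $o_{00}b_{10}c_{11}$ also decompose $\Gamma$. These two triples are transversals of the index-3 subgroups $x_1=0$ and $x_1+x_2=0$ respectively, so they give six classes. ∎

**Proposition 6.** *For these $u$, type $(2q)^um^1$ exists for every admissible $m\ge k+2$.*

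*Proof.* **Let $m\ge2q$.** For $u\ge12$ use (K1). For $u=9$, the graph $K_9[2]$ is the edge-disjoint union of $\Gamma(10,01,11)$ and $\Gamma(12,22,01)$. Applying Lemma 2(a) to each gives $m=2q,2q+3,\dots,8q$.

**Let $m<2q$ and $q\ge11$.** Take $\Gamma$ and $\mathcal R$ from Lemma 5, and label $\Gamma$ by a proper colouring $f$ with values in $\mathbb F_q$. We sign the blocks of $\mathcal R$ as follows. An edge $vw$ of $\Gamma$ gets the sign $-\chi(f(w)-f(v))$. Every other edge is *free*, and gets opposite signs in its two blocks.

We can do this with no quad constant. Form the multigraph on $\mathcal R$ in which each free edge joins its two blocks, and orient it so that in- and out-degrees differ by at most 1. Each block chooses the signs of its outgoing edges. By property 2, a quad has either two outgoing edges, or one outgoing edge and an edge of $\Gamma$. It can therefore make two of its signs differ.

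Realise the signings by Lemma 3(b). With either decomposition of $\Gamma$, labelled by $f$, we obtain a balanced family. Use the second decomposition in $j$ of the $k$ copies and the first in the rest. With a zero layer having $e\in\{2,5\}$ classes we get
$$m=k+e+j\delta,\qquad 0\le j\le k.$$
This covers every admissible $m$ from $k+2$ to $4k+5>2q$.

**Let $q=7$ and $m\in\{5,8,11\}$.** For $u\ge12$, decompose $K_u[2]\times K_7$ by (K3) and fill the rows with type $2^um^1$.

For $u=9$, take $\mathcal R$ together with the 1-decomposition of $\Gamma$. The first three vertices of each of the five base quads, as written above, form a triangle, and the 45 translates of these triangles are edge-disjoint. Orient each triangle cyclically in its own quad. Complete the signings so that the two occurrences of every edge are opposite. No quad is transitive, so Lemma 3(b) gives a balanced family. Now use (1) with $e=2,5,8$. ∎

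## 5. The induction

We prove the Theorem by induction on $g$. By (K1), assume $g\equiv2,4\pmod6$, $g\ge14$ and $g\ne16$.

It suffices to treat $u\in\{6,9,12,15,18\}$. Indeed, as observed in [8], for $u\in\{21,27\}$ and $m<g$ we may take type $g^{u-6}(6g+m)^1$ from (K1) and fill its large part with type $g^6m^1$.

Call $(u,g)\in\{(12,44),(15,52),(18,68)\}$ *special*. For special pairs, (K1) leaves only $m<g$.

### 5.1 The case $m\ge g/4$, with $(u,g)$ not special

If $g/2$ is prime, use Propositions 4 and 6. Otherwise $g=hp$ with $h$ even, where either $p\ge5$ is prime and $h\ge4$, or $p=4$ and $h\ge8$.

By induction, $K_u[h]$ has a $d$-decomposition for every
$$d\in\{d_0,d_0+3,\dots,h(u-1)/2\},$$
where $d_0\in\{1,2\}$ and $d_0\le h/4$. This progression has $M=\lceil h(u-1)/6\rceil$ terms. Every admissible $m\ge pd_0$ now follows from Lemma 2(a) if $p\ge u$, and from Lemma 2(b) if $M\ge p-1$.

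If $h\ge8$ then $M\ge u-1$, so one of these applies. If $h=4$ then $M=2u/3$, and the primes with $2u/3+1<p<u$ give exactly the special pairs.

### 5.2 The case $m<g/4$, or $(u,g)$ special and $m<g$

Put $w=2$ if $u=6$, and $w=1$ otherwise. Let
$$\Gamma=K_u[w],\qquad N=g/w,\qquad \rho=w(u-1).$$
We need an $m$-decomposition of $\Gamma[N]$.

The graph $\Gamma\times K_4$ decomposes into quads by (K3). The graph $\Gamma\times K_3$ has a $\rho$-decomposition. For $w=1$ this was noted after (K4). For $u=6$, identify $V(\Gamma)$ with $\mathbb Z_{12}$, with parts $\{i,i+6\}$. Take the class $\{(i,1),(i+x,2),(i+y,3)\}$, $i\in\mathbb Z_{12}$, for each
$$(x,y)=(1,2),(2,4),(3,11),(4,3),(5,9),(7,10),(8,1),(9,7),(10,5),(11,8).$$

**Construction.** *Let $N=as+c$. Suppose that a 4-GDD of type $a^s(c+\tau)^1$ exists, that $\Gamma[a]$ has an $(m-\tau\rho)$-decomposition, and that $\Gamma[c]$ has an $m$-decomposition. Then $\Gamma[N]$ has an $m$-decomposition.*

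To see this, delete $\tau$ points from the last part of the GDD and index the rows by the remaining points. Replace each block $B$ by the above decomposition of $\Gamma\times K_{|B|}$. This gives $\tau\rho$ classes on the first $as$ rows. Now fill in the parts. (The case $\tau=0$ is in [10].)

Define $t$ by $t\equiv-N\pmod3$ and $t\rho<m\le(t+3)\rho$. Then $t\ge1$ or $t\in\{-2,-1\}$. In each case below, the decompositions of $\Gamma[a]$ and $\Gamma[c]$ are admissible and exist by (K1) or induction. Only the GDD needs checking, and it comes from (K1).

**Case $t\ge1$.** Take $a=6$ and $\tau=t$. For the special pairs take $(t,c,s)=(1,8,6),(2,10,7),(1,8,10)$ respectively.

Otherwise let $c$ be the least integer with $c\ge2m/\rho$ and $c\equiv N\pmod6$. Then $c=2t+3i$ with $1\le i\le3$. Recall that $N>4m/w$.

- If $i\le2$, then $m\ge t\rho+3$ gives $N>20t+6$, so $s\ge3t+1$.
- If $i=3$, then $2m/\rho>2t+3$ gives $N>20t+30$, so $s\ge3t+4$.

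Either way $s\ge4$ and $c+t=3(t+i)\le3(s-1)$, so type $6^s(c+t)^1$ exists.

**Case $t=-2$.** Take $\tau=0$, $a=2$, and $c\in\{2,5\}$ with $c\equiv N\pmod6$. The GDD exists unless $N\in\{8,11,17\}$.

**Case $t=-1$.** Take $\tau=0$, $a=4$, and $c\in\{4,7,10,13\}$ with $c\equiv N\pmod{12}$. The GDD exists unless $N\in\{7,10,13,19,22,25,37\}$.

In view of (K2), only the following types remain:

- $g^6m^1$ with $g\in\{38,44,50,74\}$ and $m<g/4$;
- $22^u4^1$ with $u\in\{9,12,15,18\}$;
- $34^67^1$.

## 6. The remaining types

**Types $g^6m^1$ with $g=38,44,50,74$.** Write $g=6s+2$ and take $(s,q)=(6,7),(7,7),(8,8),(12,13)$ respectively. Choose $X,Y\subseteq\mathbb F_q$ with $|X|=6$ and $|Y|=s$, and fix $y_0\in Y$. Replace each point of $X\times Y$ by six vertices, and add two *extra* vertices for each $x\in X$. The first coordinate gives the six parts of $K_6[g]$.

A line parallel to neither axis meets $X\times Y$ in 5 or 6 points, so it spans $K_5[6]$ or $K_6[6]$. Both graphs have $d$-decompositions for $d=0,3,\dots,12$. For each $x_0\notin X$, the lines of this kind through $(x_0,y_0)$ partition $X\times(Y\setminus\{y_0\})$. Use one value of $d$ on each such pencil, with total $m-2\le12(q-6)$, and use $d=0$ on all other such lines.

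For each $y$, the vertices over $X\times\{y\}$ and the extra vertices span $K_6[8]$. For $y=y_0$ use type $8^6m^1$. For $y\ne y_0$, view this graph as $K_6[2][4]$ with the extra vertices as one row. Apply (K3), and fill the other three rows with type $2^62^1$. This supplies the two missing classes.

**Types $22^94^1$ and $22^{12}4^1$.** Decompose $K_u\times K_{22}$ by (K3) and fill the rows with type $1^u4^1$.

**Type $22^{18}4^1$.** We decompose $K_{18}[22]$ and colour the triples with $0,1,2,3$ so that every vertex sees every colour once.

Index the rows by $\infty$ and $i,i',i''$ ($i\in\mathbb Z_7$). The 7-set of all $i''$ and the translates of
$$E=\{0'',\infty,0,0'\},\quad F=\{0'',1,2,4\},\quad G=\{0'',3,4',6'\},$$
$$H=\{0'',6,1',5'\},\quad J=\{0'',5,2',3'\}$$
cover each pair of rows once. (This is the completion of a Kirkman triple system.) Mark $E,H+3,H+4$ with 1; mark $J+1,J+6$ with 2; and mark $G+2,G+5$ with 3. Rows $1',2',4'$ each lie in one set of each mark. Every other row lies in exactly one marked set.

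Fix disjoint triples $T_1,T_2,T_3$ in $K_{18}$. Over each unmarked set use (K3). Over a set marked $i$, use the square of (K4) with hole $T_i$. Its quads $(x,y,x\circ y,y\circ x)$, $x\ne y$, cover $K_{18}\times K_4$ except for a copy of $K_3\times K_4$ over $T_i$. Give the three classes of that copy the colours other than $i$.

It remains to decompose each row. If the row lies in a set marked $i$, the vertices of $T_i$ must see only colour $i$. All other vertices must see all four colours.

- *One mark $i$.* Take the 22-point design above and delete four points of its 7-set. They supply the four colours. The remaining three points of the 7-set form $T_i$, with colour $i$.
- *Three marks.* Use vertices $n_x,s_x$ ($x\in\mathbb Z_3^2$). Take the translates of $n_{00}n_{02}s_{00}s_{10}$, $n_{00}s_{20}s_{21}s_{02}$ and $n_{00}n_{10}s_{22}$, and the $n$-lines of directions $11$ and $12$. Colour the lines of direction $12$ with 0. The translates of $n_{00}n_{10}s_{22}$ by the $i$th coset of $\langle11\rangle$ cover two parallel $n$-lines and one $s$-line, which we take as $T_i$. Give these three triples and the third parallel $n$-line colour $i$.

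The last two types use cyclic difference families from the appendix of [8]. Below, $(a,b,c)$ denotes the quad $\{0,a,b,c\}$.

**Type $34^67^1$.** In $\mathbb Z_{204}$ take the translates of the triples $\{0,68,136\}$, $\{58,121,135\}$, $\{2,95,132\}$ and of the quads

> (58,113,157), (38,94,97), (79,86,101), (83,85,116), (8,9,13), (40,50,61), (32,73,155), (23,62,129), (28,71,128), (25,52,117), (20,46,115), (17,51,70), (16,45,80).

Each pair whose difference is not a multiple of 6 is covered once. The first triple gives one class. The other two together meet each residue modulo 6 once, so they give six classes.

**Type $22^{15}4^1$.** In $\mathbb Z_{330}$ take the translates of the triples $\{0,110,220\}$, $\{0,40,113\}$ and of the quads

> (22,79,129), (20,121,156), (58,126,248), (33,86,181), (11,24,62), (80,172,173), (41,89,185), (142,152,159), (99,104,118), (88,106,153), (3,52,94), (4,70,168), (63,84,200), (2,74,83), (6,31,302), (8,44,211), (12,67,191), (16,103,215), (37,76,184), (61,125,259), (32,109,187), (26,111,228), (43,97,197), (23,69,192), (27,56,216).

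Each pair whose difference is not a multiple of 15 is covered once. The first triple gives one class. The second meets each residue modulo 3 once, so it gives three.

This completes the proof of the Theorem. ∎
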